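\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage{titlesec}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\HH}{\mathrm H}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\UU}{\mathrm U}
\newcommand{\OO}{\mathrm O}
\newcommand{\cX}{\mathcal X}
\newcommand{\sX}{\mathscr X}
\newcommand{\va}[1]{\lvert #1\rvert}
\DeclareMathOperator{\codim}{codim}
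\DeclareMathOperator{\rk}{rk}

\title{\Large\textbf{The Smith--Thom inequality for real algebraic stacks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\emph{Let $\cX$ be a smooth separated real Deligne--Mumford stack of dimension $n$ with trivial generic stabilizers. We prove that the mod $2$ Betti numbers of the groupoid $\cX(\RR)$ in degrees $\leq i$ add up to at most those of $\cX(\CC)$ in degrees $\leq 2i+n$. The factor $2$ and the shift $n$ are optimal. With a larger shift, the inequality holds for all separated real Deligne--Mumford stacks of finite type, which answers questions of Ambrosi and de Gaay Fortman. We deduce that the total mod $2$ Betti number of the real moduli space $\va{\cX(\RR)}$ is at most the sum of the Betti numbers of $\cX(\CC)$ up to a degree that depends only on the dimension and on the orders of the stabilizers.}
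\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the extension of the Smith--Thom inequality from real varieties to real algebraic stacks. The problem was raised by Ambrosi and de Gaay Fortman \cite{AGF1,AGF2}, whose framework of topological groupoids with involution we use. We prove such an extension for every separated Deligne--Mumford stack of finite type over $\RR$, both for the groupoid cohomology of its real locus and for the cohomology of the underlying real moduli space.

\subsection{Betti numbers of real moduli spaces.}
All cohomology has coefficients in $\FF$. We write $b_k$ for the Betti numbers, $h^{\leq i}=b_0+\dots+b_i$, and $h^*=\sum_k b_k$. For a real variety $X$, the Smith--Thom inequality reads
\begin{equation}\label{eq:ST}
h^*(X(\RR))\leq h^*(X(\CC)).
\end{equation}
It does not apply to most real moduli spaces, since a complex object with automorphisms may have several real forms.

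Let $\cX$ be a \emph{real DM stack}, that is, a separated Deligne--Mumford stack of finite type over $\RR$. Its complex points form a topological groupoid $\cX(\CC)$ with an action of $G=\mathrm{Gal}(\CC/\RR)$. The groupoid of fixed points is $\cX(\RR)$, and its coarse space is the real moduli space $\va{\cX(\RR)}$, see \cite[Definition 2.4 and Theorem 1.4]{AGF1}. Ambrosi and de Gaay Fortman propose two ways of extending \eqref{eq:ST}. The first is the conjectural inequality
\begin{equation}\label{eq:conj}
h^*(\va{\cX(\RR)})\leq h^*(I_\cX(\CC)),
\end{equation}
where $I_\cX$ is the coarse space of the inertia stack \cite[Conjecture 1.7]{AGF1}. They verify it for classifying stacks, for proper stacks with isolated stacky points, and for various stacky curves and gerbes. The second is to compare the groupoid cohomology of $\cX(\RR)$ with that of $\cX(\CC)$. Both are usually infinite dimensional, and no precise inequality is conjectured. Instead, they ask whether the ratio of the sums $h^{\leq i}$ is bounded, and whether it has a universal bound \cite[Questions 5.2 and 5.6]{AGF1}. They prove boundedness for the classifying stack of a finite group.

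\subsection{Smith--Thom inequality for real orbifolds.}
A \emph{real orbifold of dimension $n$} will be a smooth real DM stack of pure dimension $n$ with a dense open substack that is a scheme. Our main result says that real degree $i$ should be compared with complex degree $2i$.

\begin{theorem}\label{thm:main}
Let $\cX$ be a real orbifold of dimension $n$. Then, in groupoid cohomology,
\begin{equation}\label{eq:main}
h^{\leq i}(\cX(\RR))\leq h^{\leq 2i+n}(\cX(\CC))\qquad\text{for every } i\geq 0.
\end{equation}
\end{theorem}

For a smooth variety and $i\geq n$, this is \eqref{eq:ST}. For $i=0$ it is an inequality of Harnack type: the real moduli space $\va{\cX(\RR)}$ has at most $h^{\leq n}(\cX(\CC))$ connected components. No constant depending on the stabilizers appears.

\begin{example}\label{ex:sharp}
For $\cX=[\mathbb A^1/\mu_2]$, the groupoid $\cX(\RR)$ consists of two copies of $[\RR/\pm1]$, and both sides of \eqref{eq:main} equal $2i+2$. Multiplying by $\mathbb A^{n-1}$ shows that for $n\geq1$ the factor $2$ cannot be lowered, whatever shift is allowed. Nor can $n$ be replaced by $n-1$. Indeed, a smooth real hypersurface $X\subset\mathbb P^{n+1}$ can have arbitrarily many real components, while $h^{\leq n-1}(X(\CC))\leq n$ by the Lefschetz hyperplane theorem.
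\end{example}

\begin{example}\label{ex:moduli}
The theorem applies to $\mathcal M_g$ and $\overline{\mathcal M}_g$ for $g\geq3$, with $n=3g-3$. Suppose more generally that a smooth real DM stack of dimension $n$ has a vector bundle of rank $e$ on which the generic stabilizers act faithfully. The total space is a real orbifold with the same real and complex cohomology, so \eqref{eq:main} holds with shift $n+e$. For $\mathcal A_g$ and the Hodge bundle, the shift is $g(g+3)/2$.
\end{example}

The proof also describes the extremal case. As for varieties, call $\cX$ \emph{maximal} if the forgetful map $\HH^*_G(\cX(\CC))\to\HH^*(\cX(\CC))$ is surjective.

\begin{theorem}\label{thm:band}
To a real orbifold $\cX$ of dimension $n$ one can attach canonical integers $\beta^{p,q}\geq0$, for $p,q\geq0$, which vanish when $\va{p-q}>n$ and satisfy
\[
b_p(\cX(\RR))=\sum_q\beta^{p,q},\qquad b_k(\cX(\CC))\geq\sum_{p+q=k}\beta^{p,q}.
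\]
The second relation is an equality for all $k$ if and only if $\cX$ is maximal. In that case
\begin{equation}\label{eq:twosided}
h^{\leq 2i+1-n}(\cX(\CC))\leq h^{\leq i}(\cX(\RR))\leq h^{\leq 2i+n}(\cX(\CC))\qquad\text{for every }i\geq0.
\end{equation}
\end{theorem}

\subsection{Singular stacks and topological groupoids.}
Say that a topological $G$-groupoid $\sX=[R\rightrightarrows U]$ has \emph{type $(d,m)$} if it is \'etale and proper, the spaces $R$ and $U$ are locally compact, separable and metrizable of covering dimension $\leq d$, and all automorphism groups have order $\leq m$. The groupoid of complex points of any $n$-dimensional real DM stack has type $(2n,m)$ for some $m$.

\begin{theorem}\label{thm:groupoid}
For all $d$ and $m$ there is an integer $c=c(d,m)$ such that every $G$-groupoid $\sX$ of type $(d,m)$ satisfies
\[
h^{\leq i}(\sX^G)\leq h^{\leq 2i+c}(\sX)\qquad\text{for every }i\geq0.
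\]
\end{theorem}

\begin{corollary}\label{cor:limit}
Let $\sX$ be a nonempty $G$-groupoid of type $(d,m)$ with finite Betti numbers. Let $r$ be the largest integer such that $(\ZZ/2)^r$ embeds in an automorphism group of $\sX$. Then
\[
\lim_{i\to\infty}\frac{h^{\leq i}(\sX^G)}{h^{\leq i}(\sX)}
\]
exists and is at most $2^r$. It equals $2^r$ if $\sX=B\Gamma$ for a finite group $\Gamma$ with trivial involution.
\end{corollary}

Thus the first part of \cite[Question 5.2]{AGF1} has a positive answer for these groupoids, in particular for all real DM stacks. The second part and \cite[Question 5.6]{AGF1} have negative answers, and $2^r$ is the optimal bound for the limit. This explains the value $4$ found for $\mathfrak S_4$ in \cite[Example 5.7]{AGF1}. Some finiteness hypothesis is needed: the join of $\RR\mathbb P^\infty$ (with trivial action) and the antipodal $S^\infty$ is contractible and has fixed locus $\RR\mathbb P^\infty$.

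\subsection{The coarse real locus.}
The mod $2$ cohomology of a coarse space need not inject into that of the groupoid. It can nevertheless be bounded by the complex stack.

\begin{theorem}\label{thm:coarse}
For all $d$ and $m$ there is an integer $c'=c'(d,m)$ such that every $G$-groupoid $\sX$ of type $(d,m)$ satisfies $h^*(\va{\sX^G})\leq h^{\leq c'}(\sX)$. In particular, a real DM stack $\cX$ of dimension $n$ with stabilizers of order $\leq m$ satisfies
\[
h^*(\va{\cX(\RR)})\leq h^{\leq c'(2n,m)}(\cX(\CC)).
\]
\end{theorem}

This bounds the left side of \eqref{eq:conj} for every real DM stack, and it gives \eqref{eq:ST} for every variety. Our constants $c$ and $c'$ are not explicit. They must depend on $m$: the stack $B(\ZZ/2)^r$ has $2^r$ real points, while $h^{\leq c}(B(\ZZ/2)^r)=\binom{r+c}{c}$.

We do not settle the conjecture \eqref{eq:conj} in general. A short separate argument proves it for the moduli stacks of smooth pointed curves.

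\begin{proposition}\label{prop:cyclic}
Inequality \eqref{eq:conj} holds for every real DM stack with a line bundle on which all stabilizers act faithfully. In particular, it holds for $\mathcal M_{g,\ell}$ if $\ell\geq1$ and $2g-2+\ell>0$.
\end{proposition}

\subsection{Method and related work.}
We show that every class of degree $i$ on $\cX(\RR)$ is the lowest term of the restriction of a $G$-equivariant class of degree $2i+n$ on $\cX(\CC)$. A birational modification reduces this to actions of elementary abelian $2$-groups. On each orbit type stratum, the statement then becomes Hermite interpolation at the points of $\FF^s$. The ideal of these points is generated by the quadrics $x_j^2+x_j$, and this is the source of the factor $2$.

Several ingredients are borrowed. The splitting of the Gysin sequences of the orbit type stratification is due to Duflot \cite{Duf}; Symonds \cite{Sym} used it to obtain degree bounds in group cohomology. Descent from elementary abelian subgroups goes back to Quillen \cite{Qui}, and birational modifications with diagonalizable stabilizers appear in the work of Reichstein and Youssin \cite{RY}. Theorem \ref{thm:groupoid} relies on Pardon's vector bundles \cite{Par}. Theorem \ref{thm:coarse} uses a decomposition of orbit spaces due to S\l omi\'nska \cite{Slo}, which builds on work of Brown and Webb \cite{Web}.

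For varieties, the numbers $\beta^{p,q}$ come from the Kalinin filtration, see \cite[Appendix A]{DK} and compare \cite{May}. The real locus of a quotient stack is a homotopy fixed point space \cite{MMW}. Lannes' theory describes the cohomology of such spaces through Steenrod operations \cite{Lan,DW}; we do not use it, and we know of no degree bound like \eqref{eq:main} in that literature. Formulas for the leading coefficients of equivariant Poincar\'e series, which govern the limit in Corollary \ref{cor:limit}, are given in \cite{Lyn,BD}.

\subsection{Organization of the paper.}
Section \ref{sec:restriction} reduces the inequalities to the surjectivity of a restriction map, and Section \ref{sec:elementary} studies this map for elementary abelian $2$-groups. Theorems \ref{thm:main} and \ref{thm:band} are proved in Section \ref{sec:orbifolds}, and Theorem \ref{thm:groupoid} and its corollary in Section \ref{sec:groupoids}. Section \ref{sec:coarse} treats coarse real loci.

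\subsection{Notation and conventions.}
The generator of $G$ is $\sigma$. Cohomology means sheaf cohomology, and that of a groupoid is the cohomology of the associated topological stack. Betti numbers are allowed to be infinite. For a real DM stack they are finite, by the spectral sequence of the nerve of an \'etale presentation.

A \emph{space of dimension $\leq d$} is a locally compact separable metrizable space of covering dimension $\leq d$. Such a space has no cohomology above degree $d$ and embeds as a closed subset in $\RR^{2d+2}$. An involution $t$ of such a space $Y$ satisfies the Smith inequality $h^*(Y^t)\leq h^*(Y)$, see \cite[Chapter III]{Bre}. If a compact Lie group $L$ acts on $Y$, then $Y/L$ again has dimension $\leq d$ \cite[\S1.7]{Pal}. We write $L_y$ for the stabilizer of $y$, $Y_L$ for the Borel construction, $\HH^*_L(Y)=\HH^*(Y_L)$, and $h^{\leq i}_L(Y)=h^{\leq i}(Y_L)$.

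\section{Restriction to the groupoid of fixed points}\label{sec:restriction}

This section introduces the map studied in the rest of the paper. Section \ref{sec:rho} defines it, and Section \ref{sec:frames} expresses it through group actions.

\subsection{The restriction map.}\label{sec:rho}
Let $\sX$ be a $G$-groupoid of type $(d,m)$. Let $\HH^*_G(\sX)$ be the cohomology of the semidirect product groupoid $\sX\rtimes G$. It is an algebra over $\HH^*(BG)=\FF[\omega]$, and the double cover $\sX\to\sX\rtimes G$ has the Gysin sequence
\begin{equation}\label{eq:gysin}
\cdots\to\HH^{k-1}_G(\sX)\xrightarrow{\ \omega\ }\HH^k_G(\sX)\to\HH^k(\sX)\to\HH^k_G(\sX)\xrightarrow{\ \omega\ }\cdots.
\end{equation}
The morphism of stacks $\sX^G\to\sX$ is equivariant for the trivial action on the source. It induces $\HH^*_G(\sX)\to\HH^*(\sX^G)[\omega]$. Setting $\omega=1$ gives a ring homomorphism
\[
\rho\colon\HH^*_G(\sX)\to\HH^*(\sX^G).
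\]
It is not graded: it sends $\HH^k_G$ into $\HH^{\leq k}$. Discarding the components of degree $>i$ gives
\[
\rho^{k,i}\colon\HH^k_G(\sX)\to\HH^{\leq i}(\sX^G).
\]

\begin{lemma}\label{lem:reduction}
If $\rho^{k,i}$ is surjective, then $h^{\leq i}(\sX^G)\leq h^{\leq k}(\sX)$.
\end{lemma}
\begin{proof}
By \eqref{eq:gysin} and induction on $k$, we have $\dim\HH^k_G(\sX)\leq h^{\leq k}(\sX)$.
\end{proof}

\subsection{Frame bundles.}\label{sec:frames}
Suppose that $\sX$ carries a complex vector bundle of rank $N$, with an antilinear action of $G$, on which all automorphism groups act faithfully. Its frame bundle $Y$ is then a space with an action of $L\rtimes G$, where $L=\GL_N(\CC)$ and $G$ acts on $L$ by complex conjugation. Over $\sX^G$ the vector bundle is the complexification of a real one, whose frame bundle is $Y^\sigma$. Hence
\begin{equation}\label{eq:presentation}
\sX\simeq[Y/L],\qquad\sX^G\simeq[Y^\sigma/L^\sigma].
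\end{equation}
The same holds with $L=\UU(N)$ if we use frames that are orthonormal for an invariant metric. It holds with $L=(\CC^\times)^N$ if the bundle is equivariantly a sum of line bundles and we use adapted frames. In each case $\rho$ becomes the map
\[
\rho_L\colon\HH^*_{L\rtimes G}(Y)\to\HH^*_{L^\sigma\times G}(Y^\sigma)=\HH^*_{L^\sigma}(Y^\sigma)[\omega]\xrightarrow{\ \omega=1\ }\HH^*_{L^\sigma}(Y^\sigma).
\]
This map and its truncations $\rho_L^{k,i}$ make sense for any $L\rtimes G$-space $Y$.

\section{Actions of elementary abelian $2$-groups}\label{sec:elementary}

The main result of this section is Proposition \ref{prop:key}. Section \ref{sec:interpolation} contains the interpolation lemma behind it, Section \ref{sec:smooth} proves it, and Section \ref{sec:descent} passes to tori and unitary groups.

Let $F$ be a finite elementary abelian $2$-group, $\omega\colon F\to\FF$ a nonzero character, and $E=\ker\omega$. Each $\tau\in F\setminus E$ gives a decomposition $F=E\times\langle\tau\rangle$. For an $F$-space $Y$, it therefore gives a ring homomorphism
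\[
\rho_\tau\colon\HH^*_F(Y)\to\HH^*_F(Y^\tau)=\HH^*_E(Y^\tau)[\omega]\xrightarrow{\ \omega=1\ }\HH^*_E(Y^\tau).
\]
For a character $\chi\in\HH^1(BF)$ we have $\rho_\tau(\chi)=\chi|_E+\chi(\tau)$. We treat all $\tau$ at once, through the truncated map
\[
\Phi^{k,i}=(\rho_\tau)_\tau\colon\ \HH^k_F(Y)\longrightarrow\bigoplus_{\tau\in F\setminus E}\HH^{\leq i}_E(Y^\tau).
\]

\subsection{Interpolation over $\FF$.}\label{sec:interpolation}
Let $P=\FF[x_1,\dots,x_s]$, let $P_{\leq k}$ be the space of polynomials of degree $\leq k$, and let $\mathfrak m=(x_1,\dots,x_s)$. The following is a standard form of Hermite interpolation.

\begin{lemma}\label{lem:hermite}
For $l\geq0$, the map
\[
P_{\leq k}\to\bigoplus_{v\in\FF^s}P/\mathfrak m^{l+1},\qquad f\mapsto\big(f(x+v)\big)_v,
\]
is surjective if $k\geq2l+s$, and injective if $k\leq2l+1$.
\end{lemma}
\begin{proof}
Put $u_j=x_j^2+x_j$ and $I=(u_1,\dots,u_s)$. The ideal $I$ is the product of the maximal ideals of the points of $\FF^s$. By the Chinese remainder theorem, our map is the projection $P_{\leq k}\to P/I^{l+1}$. The polynomials $x^\epsilon u^\alpha$, with $\epsilon\in\{0,1\}^s$ and $\alpha\in\ZZ_{\geq0}^s$, have the distinct monomials $x^{\epsilon+2\alpha}$ as top degree parts and form a basis of $P$. Those with $\va\alpha>l$ span $I^{l+1}$, so the nonzero elements of $I^{l+1}$ have degree $\geq2l+2$. Those with $\va\alpha\leq l$ have degree $\leq2l+s$.
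\end{proof}

\subsection{Smooth actions.}\label{sec:smooth}
A class is \emph{$\omega$-torsion} if it is killed by a power of $\omega$.

\begin{proposition}\label{prop:key}
Let $F$ act smoothly on a manifold $Y$ without boundary, not necessarily compact.
\begin{enumerate}
\item Suppose that, for all $\tau\in F\setminus E$ and $y\in Y^\tau$,
\begin{equation}\label{eq:hyp}
\codim_y(Y^\tau,Y)+\rk E_y-\codim_y(Y^{F_y},Y^\tau)\leq c.
\end{equation}
Then $\Phi^{k,i}$ is surjective whenever $k\geq2i+c$.
\item Suppose that, for every subgroup $H\not\subset E$, the manifold $\{y: F_y=H\}/F$ has no cohomology above degree $n$. If $a\in\HH^k_F(Y)$ is not $\omega$-torsion, then some $\rho_\tau(a)$ has a nonzero component of degree $\leq(k+n)/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1}: \emph{The strata.} Fix a subgroup $H\not\subset E$ and a representation of $H$. The corresponding \emph{stratum} is the set of points with stabilizer $H$ at which the normal space to $Y^H$ is that representation. There are finitely many nonempty strata, and they are $F$-invariant. Number them $S_1,\dots,S_t$ so that $\va H$ is non-increasing, and put $U_0=Y$ and $U_\ell=U_{\ell-1}\setminus S_\ell$. Then $S_\ell$ is a closed submanifold of the open set $U_{\ell-1}$, and $U_t^\tau=\emptyset$ for all $\tau\in F\setminus E$.

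Fix $S=S_\ell$ with stabilizer $H$, and write $U=U_{\ell-1}$ and $U'=U_\ell$. Let $s=\rk(H\cap E)$, and choose a complement $H'$ of $H\cap E$ in $E$. Then $F=H\times H'$, and $H'$ acts freely on $S$. With $Q=\HH^*(S/F)$ and $P=\HH^*(B(H\cap E))$, the K\"unneth formula gives
\[
\HH^*_F(S)=\HH^*(BH)\otimes Q,\qquad\HH^*_E(S)=P\otimes Q.
\]
Choose $\tau_0\in H\setminus E$ and identify $H\cap E$ with $\FF^s$. The substitution $\chi\mapsto\chi|_{H\cap E}+\chi(\tau_0)$ identifies $\HH^k(BH)$ with $P_{\leq k}$. Thus
\begin{equation}\label{eq:stratum}
\HH^k_F(S)=\bigoplus_jP_{\leq k-j}\otimes Q^j,\qquad\rho_{\tau_0+v}(f\otimes q)=f(x+v)\otimes q\quad(v\in\FF^s).
\end{equation}

\textbf{Step 2}: \emph{The Gysin sequences.} Let $\nu$ be the normal bundle of $S$, and $\gamma$ its rank. Modulo $Q^{>0}$, its equivariant Euler class is a product of nonzero characters of $H$. Looking at the terms of lowest $Q$-degree, we see that this class is not a zero divisor. Hence the Gysin map $\iota_*\colon\HH^{*-\gamma}_F(S)\to\HH^*_F(U)$ is injective.

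For $\tau\notin H$ we have $U^\tau=U'^\tau$. For $\tau\in H\setminus E$, the stratum $S$ is closed in $U^\tau$, with normal bundle $\nu^\tau$ of some rank $\gamma_\tau$. The group $H\cap E$ has no nonzero fixed vectors in $\nu^\tau$. So the Gysin map $\iota^\tau_*\colon\HH_E^{*-\gamma_\tau}(S)\to\HH^*_E(U^\tau)$ is injective too.

The Thom class of $\nu$ restricts on $\nu^\tau$ to the Thom class of $\nu^\tau$ times the Euler class $e(\nu/\nu^\tau)$. Therefore
\[
\rho_\tau(\iota_*z)=\iota^\tau_*\big(\varepsilon_\tau\,\rho_\tau(z)\big),\qquad\text{where }\varepsilon_\tau=\rho_\tau\big(e(\nu/\nu^\tau)\big).
\]
Since $\tau$ acts by $-1$ on $\nu/\nu^\tau$, the degree zero component of $\varepsilon_\tau$ is $1$. We obtain a commutative diagram whose rows are short exact sequences:
\begin{equation}\label{eq:diagram}
\begin{gathered}
\xymatrix{
\HH^{k-\gamma}_F(S)\ar@{^{(}->}[r]\ar[d]^{(\varepsilon_\tau\rho_\tau)_\tau}&\HH^k_F(U)\ar@{->>}[r]\ar[d]^{\Phi^{k,i}}&\HH^k_F(U')\ar[d]^{\Phi^{k,i}}\\
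\bigoplus_{\tau\in H\setminus E}\HH_E^{\leq i-\gamma_\tau}(S)\ar@{^{(}->}[r]&\bigoplus_{\tau\in F\setminus E}\HH_E^{\leq i}(U^\tau)\ar@{->>}[r]&\bigoplus_{\tau\in F\setminus E}\HH_E^{\leq i}(U'^\tau).
}
\end{gathered}
\end{equation}

\textbf{Step 3}: \emph{Proof of item 1.} The target of $\Phi^{k,i}$ vanishes for $U_t$. By descending induction on $\ell$, it suffices to show that the left vertical map in \eqref{eq:diagram} is surjective. Multiplication by $\varepsilon_\tau$ is an automorphism of the truncated cohomology, so we may omit it.

Let $\gamma_0$ be the minimum of the $\gamma_\tau$. Fix $j\geq0$ and put $l=i-\gamma_0-j$. If $l<0$, the target has no component of $Q$-degree $j$. Otherwise that component is a quotient of $\bigoplus_v(P/\mathfrak m^{l+1})\otimes Q^j$. Hypothesis \eqref{eq:hyp}, for a $\tau$ with $\gamma_\tau=\gamma_0$, says that $(\gamma-\gamma_0)+s-\gamma_0\leq c$. Hence
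\[
k-\gamma-j\ \geq\ 2i-2\gamma_0+s-j\ \geq\ 2l+s.
\]
Surjectivity follows from \eqref{eq:stratum} and Lemma \ref{lem:hermite}.

\textbf{Step 4}: \emph{Proof of item 2.} The group $F/E$ acts freely on $U_t/E$. So on $U_t$ the class $\omega$ comes from the finite dimensional space $U_t/F$, and is nilpotent. We can thus choose $\ell$ such that $a$ is $\omega$-torsion on $U'$ but not on $U$. Then $\omega^ea|_U=\iota_*z$ for some $e\geq0$ and some $z\neq0$. The restriction of this class to $S$ is $z\cdot e(\nu)\neq0$, so $a|_S\neq0$.

It follows that $a|_S$ has a nonzero component in $P_{\leq k-j}\otimes Q^j$ for some $j\leq n$. Apply the injectivity in Lemma \ref{lem:hermite} with $l=\lfloor(k-j)/2\rfloor$. For some $\tau\in H\setminus E$, the class $\rho_\tau(a)|_S$ has a nonzero component of degree at most $l+j\leq(k+n)/2$.
\end{proof}

\begin{corollary}\label{cor:singular}
Let $F$ act on a space $Y$ of dimension $\leq d$. Then $\Phi^{k,i}$ is surjective whenever $k\geq2i+(2d+2)\va F+\rk E$.
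\end{corollary}
\begin{proof}
A closed embedding $\phi\colon Y\to\RR^{2d+2}$ gives a closed equivariant embedding $y\mapsto(\phi(gy))_{g\in F}$ into a representation $V$ of dimension $(2d+2)\va F$. Let classes $b_\tau\in\HH^{\leq i}_E(Y^\tau)$ be given. Closed subsets of metrizable spaces are taut, so $b_\tau$ extends to an invariant open neighbourhood $O_\tau$ of $Y^\tau$ in $V^\tau$. The invariant open set $U=V\setminus\bigcup_\tau(V^\tau\setminus O_\tau)$ contains $Y$, and $U^\tau\subset O_\tau$. Apply Proposition \ref{prop:key} to $U$ with $c=\dim V+\rk E$, and restrict the resulting class to $Y$.
\end{proof}

\subsection{Tori and unitary groups.}\label{sec:descent}
Let $T$ be $\UU(1)^N$ or $(\CC^\times)^N$. Put $E=\{\pm1\}^N$ and $F=E\times G\subset T\rtimes G$. Let $x_1,\dots,x_N\in\HH^1(BF)$ be the coordinate characters of $E$, extended by $x_j(\sigma)=0$; we use the same letters for their restrictions to $E$. Let $Y$ be a $T\rtimes G$-space. Since $T^\sigma/E$ is contractible, $\HH^*_{T^\sigma}(Y^\sigma)=\HH^*_E(Y^\sigma)$. The bundle $Y_F\to Y_{T\rtimes G}$ has fibre $T/E\simeq(S^1)^N$, and the Leray--Hirsch theorem gives
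\begin{equation}\label{eq:LH}
\HH^*_F(Y)=\bigoplus_{\epsilon\in\{0,1\}^N}\HH^*_{T\rtimes G}(Y)\cdot x^\epsilon.
\end{equation}

For $v\in\{0,1\}^N$, let $t_v\in T$ have coordinates $(\sqrt{-1})^{v_j}$. The elements $\tau_v=t_v\sigma t_v^{-1}=t_v^2\sigma$ make up $F\setminus E$. Translation by $t_v$ identifies $Y^\sigma$ with $Y^{\tau_v}$ as $E$-spaces. Translation by $t_v$, together with conjugation by $t_v$, acts trivially on $\HH^*_{T\rtimes G}(Y)$. Under this identification, therefore,
\begin{equation}\label{eq:sectors}
\rho_{\tau_v}(a\,x^\epsilon)=\rho_T(a)\prod_j(x_j+v_j)^{\epsilon_j}\qquad\text{for }a\in\HH^*_{T\rtimes G}(Y).
\end{equation}

\begin{lemma}\label{lem:torus}
If $\Phi^{k+N,i}$ is surjective, then so is $\rho_T^{k,i}$.
\end{lemma}
\begin{proof}
Given $b\in\HH^{\leq i}_E(Y^\sigma)$, choose $z=\sum a_\epsilon x^\epsilon$ of degree $k+N$ such that $\Phi^{k+N,i}(z)$ has component $b$ at $\sigma$ and zero elsewhere. The sum over $v$ of $\prod_j(x_j+v_j)^{\epsilon_j}$ equals $1$ if $\epsilon=(1,\dots,1)$, and $0$ otherwise. By \eqref{eq:sectors}, $\sum_v\rho_{\tau_v}(z)=\rho_T(a_{(1,\dots,1)})$. So the class $a_{(1,\dots,1)}$, which has degree $k$, maps to $b$.
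\end{proof}

\begin{lemma}\label{lem:unitary}
Let $Y$ be a $\UU(N)\rtimes G$-space and $T=\UU(1)^N$. If $\rho_T^{k,i}$ is surjective, then so is $\rho_{\UU(N)}^{k,i}$.
\end{lemma}
\begin{proof}
Let $T\rtimes G$ act on the real plane $\CC$ through the $j$-th coordinate and complex conjugation, and let $u_j\in\HH^2_{T\rtimes G}(Y)$ be the Euler class. It restricts to $x_j(x_j+\omega)$ on $F$, so $\rho_T(u_j)=x_j+x_j^2$. Let $\alpha$ run over the multi-indices with $0\leq\alpha_j\leq N-j$. By Leray--Hirsch for complex and real flag bundles, the $u^\alpha$ are a basis of $\HH^*_{T\rtimes G}(Y)$ over $\HH^*_{\UU(N)\rtimes G}(Y)$, and the $x^\alpha$ are a basis of $\HH^*_E(Y^\sigma)$ over $\HH^*_{\OO(N)}(Y^\sigma)$.

Given $b\in\HH^{\leq i}_{\OO(N)}(Y^\sigma)$, choose $\sum a_\alpha u^\alpha$ of degree $k$ that maps to $b$ under $\rho_T^{k,i}$. Put $z_0=\rho_{\UU(N)}(a_0)-b$, and $z_\alpha=\rho_{\UU(N)}(a_\alpha)$ for $\alpha\neq0$. Then $\sum z_\alpha(x+x^2)^\alpha$ has no component of degree $\leq i$. The lowest terms of the summands cannot cancel, because the $x^\alpha$ are linearly independent. Hence $z_0$ has no component of degree $\leq i$, which means that $a_0$ maps to $b$.
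\end{proof}

\section{Smith--Thom for real orbifolds}\label{sec:orbifolds}

We deduce Theorems \ref{thm:main} and \ref{thm:band} from the following statement. Section \ref{sec:split} proves it for torus quotients, Section \ref{sec:birational} reduces to that case, and Section \ref{sec:count} draws the numerical conclusions.

\begin{theorem}\label{thm:rho}
Let $\cX$ be a real orbifold of dimension $n$.
\begin{enumerate}
\item The map $\rho^{k,i}\colon\HH^k_G(\cX(\CC))\to\HH^{\leq i}(\cX(\RR))$ is surjective whenever $k\geq2i+n$.
\item If $a\in\HH^k_G(\cX(\CC))$ is not $\omega$-torsion, then $\rho(a)$ has a nonzero component of degree $\leq(k+n)/2$.
\end{enumerate}
\end{theorem}

\subsection{Torus quotients.}\label{sec:split}

\begin{lemma}\label{lem:split}
Theorem \ref{thm:rho} holds if $\cX$ has line bundles $\mathcal L_1,\dots,\mathcal L_N$ such that all stabilizers act faithfully on $\bigoplus\mathcal L_j$.
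\end{lemma}
\begin{proof}
The associated $\mathbb G_m^N$-torsor $Z$ is a smooth separated algebraic space over $\RR$ of dimension $n+N$. The torus $T=(\CC^\times)^N$ acts on the complex manifold $Y=Z(\CC)$ properly, with finite stabilizers, and freely on a dense open subset. We use the notation of Section \ref{sec:descent}.

Let $\tau\in F\setminus E$ and $y\in Y^\tau$. As $\tau$ is antiholomorphic, $Y^\tau$ has real codimension $n+N$, and the tangent space of $Y$ at $y$ is the complexification of that of $Y^\tau$. The group $E_y$ acts faithfully on these tangent spaces, since an element acting trivially would fix a neighbourhood of $y$. A faithful representation of $(\ZZ/2)^s$ contains at least $s$ nontrivial characters. So $\codim_y(Y^{F_y},Y^\tau)\geq\rk E_y$, and \eqref{eq:hyp} holds with $c=n+N$. Item 1 follows from Proposition \ref{prop:key} and Lemma \ref{lem:torus}.

For $H\not\subset E$, the manifold $\{y:F_y=H\}/F$ has dimension $\leq n+N$. The group $\RR_{>0}^N\subset T$ commutes with $F$ and acts properly on this manifold. It acts freely, being torsion free with finite stabilizers. The manifold is thus homotopy equivalent to one of dimension $\leq n$. By \eqref{eq:LH}, a class $a$ that is not $\omega$-torsion remains so in $\HH^*_F(Y)$. By \eqref{eq:sectors}, every $\rho_\tau(a)$ is identified with $\rho(a)$. Item 2 now follows from Proposition \ref{prop:key}.
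\end{proof}

\subsection{Birational modifications.}\label{sec:birational}
Call a morphism a \emph{modification} if it is proper and representable, and is an isomorphism over a dense open substack whose preimage is dense.

\begin{lemma}\label{lem:modification}
Every real orbifold $\cX$ has a modification $\cX'\to\cX$ such that $\cX'$ is a real orbifold satisfying the hypothesis of Lemma \ref{lem:split}.
\end{lemma}
\begin{proof}
\'Etale locally, $\cX$ is the quotient of a smooth scheme by a generically free action of a stabilizer. So the stabilizers act faithfully on the tangent bundle. Let $\mathcal F\to\cX$ be the bundle of complete flags in the tangent bundle, and let $\mathcal L_1,\dots,\mathcal L_n$ be the graded pieces of the tautological flag. A unipotent complex matrix of finite order is the identity. Hence the stabilizers of $\mathcal F$ act faithfully on $\bigoplus\mathcal L_j$.

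Choose a dense open subscheme of $\cX$ on which the tangent bundle is trivial, and a section of $\mathcal F$ over it. Let $\cX'$ be a resolution of the closure of this section, obtained by blowing up outside its smooth locus. Such a resolution exists over $\RR$, since functorial resolution applies to stacks \cite[\S5.1]{Tem}. Then $\cX'\to\cX$ is a modification. As $\cX'\to\mathcal F$ is representable, the pullbacks of the $\mathcal L_j$ have the required property.
\end{proof}

\begin{lemma}\label{lem:push}
Let $g\colon\cX'\to\cX$ be a modification between real orbifolds. Then $g^*$ is injective on $G$-equivariant cohomology. If $\rho^{k,i}$ is surjective for $\cX'$, then it is surjective for $\cX$.
\end{lemma}
\begin{proof}
We first pass to manifolds. Write $\cX=[Z/\GL_n]$, where the algebraic space $Z$ is the frame bundle of the tangent bundle. Let $V_M$ be the variety of injective linear maps $\mathbb A^n\to\mathbb A^M$. Put $X=(Z\times V_M)/\GL_n$ and $X'=X\times_\cX\cX'$. These are smooth separated algebraic spaces, and $X'\to X$ is a modification. The maps $X\to\cX$ and $X'\to\cX'$ are bundles with fibre $V_M$, and both $V_M(\RR)$ and $V_M(\CC)$ are $(M-n-1)$-connected. For large $M$ they therefore identify all the cohomology groups in question, in any given range of degrees. So it suffices to treat $g\colon X'\to X$.

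The proper maps $g\colon X'(\CC)\to X(\CC)$ and $g_\RR\colon X'(\RR)\to X(\RR)$ have Gysin maps of degree zero. Since $X$ is smooth, a dense Zariski open subset meets both $X(\CC)$ and $X(\RR)$ in dense subsets. Hence $g_*1=1$ and $g_{\RR*}1=1$. The projection formula gives $g_*g^*=\mathrm{id}$ and $g_{\RR*}g_\RR^*=\mathrm{id}$, which proves the first claim.

Let $\iota$ and $\iota'$ be the inclusions of the real loci, and $e$ and $e'$ the equivariant Euler classes of their normal bundles. By the localization theorem \cite[\S4]{Qui}, after inverting $\omega$ every class $a\in\HH^*_G(X'(\CC))$ equals $\iota'_*(\iota'^*a/e')$. Thus $\iota^*g_*a=e\cdot g_{\RR*}(\iota'^*a/e')$. Setting $\omega=1$ turns $e$ and $e'$ into the total Stiefel--Whitney classes $w$ and $w'$ of $X(\RR)$ and $X'(\RR)$, which are invertible. So
\[
\rho(g_*a)=w\cdot g_{\RR*}\big(\rho(a)\,w'^{-1}\big).
\]
Given $b\in\HH^{\leq i}(X(\RR))$, choose $a$ of degree $k$ such that $\rho(a)\equiv w'\,g_\RR^*(w^{-1}b)$ modulo terms of degree $>i$. Then $\rho^{k,i}(g_*a)=b$.
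\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rho}]
Take $g\colon\cX'\to\cX$ as in Lemma \ref{lem:modification}. The theorem holds for $\cX'$ by Lemma \ref{lem:split}. Item 1 descends to $\cX$ by Lemma \ref{lem:push}. If $a$ is not $\omega$-torsion, then neither is $g^*a$, and $\rho(g^*a)=g_\RR^*\rho(a)$. So item 2 descends as well.
\end{proof}

\subsection{Comparison of Betti numbers.}\label{sec:count}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine item 1 of Theorem \ref{thm:rho} with Lemma \ref{lem:reduction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:band}]
Put $A^k=\HH^k_G(\cX(\CC))$ and $K_k=\rho(A^k)$. Since $\rho(\omega a)=\rho(a)$, we have $K_{k-1}\subset K_k$. Let $K_k^p\subset\HH^p(\cX(\RR))$ be the space of degree $p$ components of the elements of $K_k\cap\HH^{\geq p}(\cX(\RR))$. Then $\dim K_k=\sum_p\dim K^p_k$, and $K^p_k=0$ for $k<p$. Define
\[
\beta^{p,q}=\dim K^p_{p+q}-\dim K^p_{p+q-1}.
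\]
By Theorem \ref{thm:rho}, $K^p_k=\HH^p(\cX(\RR))$ for $k\geq2p+n$, and $K_k^p=0$ for $k<2p-n$. This gives the vanishing for $\va{p-q}>n$ and the formula for $b_p(\cX(\RR))$. By \eqref{eq:gysin},
\[
\sum_{p+q=k}\beta^{p,q}=\dim K_k/K_{k-1}\leq\dim A^k/\omega A^{k-1}\leq b_k(\cX(\CC)).
\]
The last inequality is an equality for all $k$ exactly when $\cX$ is maximal. In that case multiplication by $\omega$ is injective. Then $\rho$ is injective on each $A^k$ by item 2 of Theorem \ref{thm:rho}, so the middle inequality is an equality too. Finally, if $\beta^{p,q}\neq0$ and $p+q\leq2i+1-n$, then $p\leq i$. This gives the lower bound in \eqref{eq:twosided}.
\end{proof}

\section{Smith--Thom for proper \'etale groupoids}\label{sec:groupoids}

Without smoothness, the tangent bundle has to be replaced. Section \ref{sec:pardon} does this and proves Theorem \ref{thm:groupoid}. Section \ref{sec:limit} derives Corollary \ref{cor:limit}.

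\subsection{A uniform presentation.}\label{sec:pardon}
We use the following theorem of Pardon \cite[Theorem 1.1]{Par}. If a separated orbispace has stabilizers of order $\leq m$ and a paracompact coarse space of covering dimension $\leq d$, then it carries a complex vector bundle, of positive rank depending only on $d$ and $m$, whose fibres are multiples of the regular representations of the stabilizers.

\begin{lemma}\label{lem:presentation}
There is an integer $N=N(d,m)$ such that every $G$-groupoid of type $(d,m)$ has a presentation \eqref{eq:presentation} with $L=\UU(N)$ and with $Y$ a space of dimension $\leq D=d+N^2$.
\end{lemma}
\begin{proof}
A proper \'etale groupoid is locally the quotient of an open set of objects by a finite group. So $\sX\rtimes G$ is a separated orbispace with stabilizers of order $\leq2m$ and with coarse space of dimension $\leq d$. Regard Pardon's bundle on it as a real vector bundle, of rank $N$, and choose a Euclidean metric. This is a $G$-equivariant Euclidean bundle on $\sX$. Its complexification has an antilinear action of $G$, and the automorphism groups act faithfully on it. The unitary frame bundle $Y$ is Hausdorff because $\sX$ is proper. It is covered by countably many open sets $\UU(N)\times_\Gamma S$, with $\Gamma\subset\UU(N)$ finite and $S$ of dimension $\leq d$. Hence it has dimension $\leq d+N^2$.
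\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groupoid}]
Take $Y$ as in Lemma \ref{lem:presentation}, and put $c=(2D+2)2^{N+1}$ and $k=2i+c$. By Corollary \ref{cor:singular} for $F=\{\pm1\}^N\times G$, the map $\Phi^{k+N,i}$ is surjective. By Lemmas \ref{lem:torus} and \ref{lem:unitary}, so is $\rho^{k,i}$. Conclude by Lemma \ref{lem:reduction}.
\end{proof}

\subsection{The limiting ratio.}\label{sec:limit}

\begin{proof}[Proof of Corollary \ref{cor:limit}]
Take $Y$ as in Lemma \ref{lem:presentation}. It is a finite dimensional $\UU(N)$-bundle over $\sX$, so $h^*(Y)$ is finite. By the Smith inequality, so is $h^*(Y^\sigma)$. We apply \cite[Theorem 2.1, Proposition 2.5 and Theorem 7.7]{Qui}. The rings $\HH^*_{\UU(N)}(Y)$ and $\HH^*_{\OO(N)}(Y^\sigma)$ are finitely generated, and the Poincar\'e series of the first has a pole of order $r$ at $1$.

The functions $h^{\leq i}(\sX)$ and $h^{\leq i}(\sX^G)$ are therefore quasi-polynomial for large $i$. As they are non-decreasing, their leading terms do not depend on the residue class of $i$. So their ratio has a limit in $[0,\infty]$, and $h^{\leq i}(\sX)\sim\alpha\,i^r$ for some $\alpha>0$. Thus $h^{\leq2i+c}(\sX)/h^{\leq i}(\sX)$ tends to $2^r$ for every integer $c$, and Theorem \ref{thm:groupoid} bounds the limit by $2^r$.

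Now let $\Gamma$ be a finite group with trivial involution, and choose an embedding $\Gamma\subset\GL_n(\RR)$. The real orbifold $[\mathbb A^n/\Gamma]$ is a vector bundle over $B\Gamma$. It is maximal, since $\HH^*(B(\Gamma\times G))\to\HH^*(B\Gamma)$ is surjective. By \eqref{eq:twosided}, the limit equals $2^r$.
\end{proof}

\section{Smith--Thom for coarse real loci}\label{sec:coarse}

Section \ref{sec:orbit} compares the cohomology of an orbit space with equivariant cohomology, up to an error controlled by the fixed loci of involutions. Section \ref{sec:absorb} shows that these loci contribute to the cohomology of $\sX$ in every sufficiently long range of large degrees, which absorbs the error. Section \ref{sec:cyclic}, which is independent of the rest, proves Proposition \ref{prop:cyclic}.

\subsection{Cohomology of orbit spaces.}\label{sec:orbit}
For a finite group $\Gamma$, let $\Delta(\Gamma)$ be the order complex of the poset of its nontrivial elementary abelian $2$-subgroups. If $\va\Gamma$ is even, then by \cite{Web} and \cite{Slo} the natural maps
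\begin{equation}\label{eq:webb}
\FF\to\HH^*(\Delta(\Gamma)/\Gamma)\qquad\text{and}\qquad\HH^*(B\Gamma)\to\HH^*_\Gamma(\Delta(\Gamma))
\end{equation}
are isomorphisms. For an action of a compact Lie group $L$ on $Y$, let $\lambda(Y)$ be the maximum of $h^*(Y^t)$ over the elements $t\in L$ of order $2$, or $0$ if there are none.

\begin{proposition}\label{prop:orbit}
Given a compact Lie group $L$ and integers $d$ and $m$, there is an integer $C\geq1$ with the following property. If $L$ acts on a space $Y$ of dimension $\leq d$ with stabilizers of order $\leq m$, then
\[
h^*(Y/L)\leq h_L^{\leq d}(Y)+C\lambda(Y).
\]
\end{proposition}
\begin{proof}
Constants in this proof depend only on the group, on $d$ and on $m$. Since $BL$ has a model with finite skeleta, the spectral sequence of $Y_L\to BL$ gives
\begin{equation}\label{eq:serre}
h^{\leq d}_L(Y)\leq\mathrm{const}\cdot h^*(Y).
\end{equation}
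Also $\lambda(Y)\leq h^*(Y)$ by the Smith inequality. So the proposition, for a given $m$, implies
\begin{equation}\label{eq:conner}
h^*(Y/L)\leq\mathrm{const}\cdot h^*(Y).
\end{equation}
We argue by induction on $m$, for all $L$ at once.

Consider chains $A_0\subsetneq\dots\subsetneq A_k$ of nontrivial elementary abelian $2$-subgroups of $L$. They fall into finitely many conjugacy classes \cite[Lemma 6.3]{Qui}. Topologize each class as $L/J$, where $J$ is the normalizer of the chain. Let $Z_k$ be the space of pairs consisting of a chain of length $k$ and a point of $Y^{A_k}$, so that
\[
Z_k=\coprod L\times_JY^{A_k},
\]
with one term for each conjugacy class. Omitting members of chains makes $Z_\bullet$ a semisimplicial $L$-space. Its realization $\widetilde Z$ maps properly to $Y$, with fibre $\Delta(L_y)$ over $y$. The image is the set $Z$ of points whose stabilizer has even order, which is therefore closed.

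The cohomology sheaves of $Y_L\to Y/L$ have stalks $\HH^*(BL_y)$, see \cite[\S1]{Qui}. Groups of odd order are $\FF$-acyclic, so $\HH^*(Y/L,Z/L)=\HH^*_L(Y,Z)$. These groups vanish above degree $d$. The exact sequences of the two pairs give
\begin{equation}\label{eq:pairs}
h^*(Y/L)\leq h_L^{\leq d}(Y)+h_L^{\leq d}(Z)+h^*(Z/L).
\end{equation}
If $m=1$, then $Z$ is empty and we are done.

In general, \eqref{eq:webb} and the Leray spectral sequences over $Z/L$ give $\HH^*(Z/L)=\HH^*(\widetilde Z/L)$ and $\HH^*_L(Z)=\HH^*_L(\widetilde Z)$. Filtering $\widetilde Z$ by skeleta, we obtain
\[
h_L^{\leq d}(Z)+h^*(Z/L)\leq\sum\Big(h_J^{\leq d}(Y^{A_k})+h^*(Y^{A_k}/J)\Big),
\]
where the sum runs over the conjugacy classes of chains. The group $J/A_0$ acts on $Y^{A_k}$ with stabilizers of order $\leq m/2$. By \eqref{eq:serre}, and by \eqref{eq:conner} for this action, each summand is at most a constant times $h^*(Y^{A_k})$. Repeated use of the Smith inequality gives $h^*(Y^{A_k})\leq\lambda(Y)$. Substituting in \eqref{eq:pairs} completes the induction.
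\end{proof}

\subsection{Absorbing the error term.}\label{sec:absorb}

\begin{proof}[Proof of Theorem \ref{thm:coarse}]
Take $N$, $D$ and $Y$ as in Lemma \ref{lem:presentation}. All constants below depend only on $d$ and $m$. We have $\va{\sX^G}=Y^\sigma/\OO(N)$. Proposition \ref{prop:orbit} and Theorem \ref{thm:groupoid} give
\begin{equation}\label{eq:error}
h^*(\va{\sX^G})\leq h^{\leq D}(\sX^G)+C\lambda\leq h^{\leq2D+c}(\sX)+C\lambda,
\end{equation}
where $\lambda=h^*((Y^\sigma)^t)$ for some involution $t\in\OO(N)$. After conjugating, we may assume that $t\in E=\{\pm1\}^N$. The Smith inequality for $\sigma$ gives $\lambda\leq h^*(Y^t)$.

Choose a subgroup $E'\subset E$ of index $2$ with $t\notin E'$. Apply Corollary \ref{cor:singular} to the pair $E'\subset E$ in place of $E\subset F$. There is a constant $k_0$ such that $\HH^k_E(Y)$ surjects onto $\HH^{\leq D}_{E'}(Y^t)$ for all $k\geq k_0$. Up to homotopy, $Y^t\to(Y^t)_{E'}$ is a tower of $N-1$ double covers. Each of them at most doubles each Betti number. Therefore
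\[
\lambda\leq h^*(Y^t)\leq2^{N-1}\dim\HH^k_E(Y)\qquad\text{for all }k\geq k_0.
\]
The bundle $Y_E\to Y_{\UU(N)}$ has connected structure group, and its fibre $\UU(N)/E$ is a closed manifold of dimension $N^2$. With $C_1=2^{N-1}h^*(\UU(N)/E)$, its spectral sequence yields
\begin{equation}\label{eq:window}
\lambda\leq C_1\sum_{j=k-N^2}^kb_j(\sX)\qquad\text{for all }k\geq k_0.
\end{equation}

Put $k_1=\max(k_0,2D+c)$ and $c'=k_1+CC_1(N^2+1)$. Add up \eqref{eq:window} for $k=k_1+\ell(N^2+1)$, with $\ell=1,\dots,CC_1$. The ranges of $j$ are disjoint, so
\[
C\lambda\leq\sum_{k_1<j\leq c'}b_j(\sX).
\]
Together with \eqref{eq:error}, this gives $h^*(\va{\sX^G})\leq h^{\leq c'}(\sX)$. For a real DM stack, $\va{\sX^G}=\va{\cX(\RR)}$ by \cite[Theorem 1.4]{AGF1}.
\end{proof}

\subsection{Stacks with a faithful line bundle.}\label{sec:cyclic}

\begin{proof}[Proof of Proposition \ref{prop:cyclic}]
Let $Y$ be the unit circle bundle, so that \eqref{eq:presentation} holds with $L=\UU(1)$. For $k\geq0$, put $M_k=Y^{\mu_{2^k}}/\UU(1)$. These are closed $\sigma$-invariant subsets of the complex coarse space $M_0$, and they are empty for large $k$. We have $I_\cX(\CC)=\coprod_\zeta Y^\zeta/\UU(1)$, where $\zeta$ runs over the roots of unity. Keeping those whose order is a power of $2$, we get
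\begin{equation}\label{eq:inertia}
h^*(I_\cX(\CC))\geq h^*(M_0)+\sum_{k\geq1}2^{k-1}h^*(M_k).
\end{equation}

The map $f\colon\va{\cX(\RR)}=Y^\sigma/\{\pm1\}\to M_0^\sigma$ is proper. It is surjective: if $\sigma y=z^2y$ with $z\in\UU(1)$, then $zy\in Y^\sigma$. If $y\in Y^\sigma$ has stabilizer $\mu_e$, then $zy\in Y^\sigma$ exactly when $z\in\mu_{2e}$. So the fibre of $f$ through $y$ has one point if $e$ is odd, and two points if $e$ is even. Over $M_k^\sigma\setminus M_{k+1}^\sigma$, with $k\geq1$, multiplication by a primitive $2^{k+1}$-th root of unity is a free involution that exchanges the two points of each fibre. Hence $f$ is a double covering there.

The cokernel of the injection $\FF\to f_*\FF$ is thus supported on $M_1^\sigma$. On each $M_k^\sigma\setminus M_{k+1}^\sigma$ with $k\geq1$ it is a local system of rank one over $\FF$, hence constant. Since $f$ is proper with finite fibres, this gives
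\[
h^*(\va{\cX(\RR)})\leq h^*(M_0^\sigma)+\sum_{k\geq1}h^*(M_k^\sigma,M_{k+1}^\sigma)\leq h^*(M_0^\sigma)+h^*(M_1^\sigma)+2\sum_{k\geq2}h^*(M_k^\sigma).
\]
The Smith inequality for each $M_k$ and \eqref{eq:inertia} now imply \eqref{eq:conj}. For $\mathcal M_{g,\ell}$, take the cotangent line at the first marked point. A finite group of automorphisms of a smooth connected complex curve that fixes a point acts faithfully on the cotangent line at that point.
\end{proof}

\begin{thebibliography}{MMW26}

\bibitem[AGF25a]{AGF1} E.~Ambrosi and O.~de Gaay Fortman, \emph{Topological groupoids with involution and real algebraic stacks}, arXiv:2504.02760.

\bibitem[AGF25b]{AGF2} E.~Ambrosi and O.~de Gaay Fortman, \emph{On the topology of real algebraic stacks}, arXiv:2504.02720.

\bibitem[BD22]{BD} M.~Blumstein and J.~Duflot, \emph{A degree formula for equivariant cohomology rings}, arXiv:2202.07095.

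\bibitem[Bre72]{Bre} G.~E.~Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[DK00]{DK} A.~Degtyarev and V.~Kharlamov, \emph{Topological properties of real algebraic varieties: du c\^ot\'e de chez Rokhlin}, arXiv:math/0004134.

\bibitem[Duf83]{Duf} J.~Duflot, \emph{Smooth toral actions}, Topology 22 (1983), 253--265.

\bibitem[DW91]{DW} W.~G.~Dwyer and C.~W.~Wilkerson, \emph{Smith theory and the functor $T$}, Comment. Math. Helv. 66 (1991), 1--17.

\bibitem[Lan92]{Lan} J.~Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire}, Publ. Math. IH\'ES 75 (1992), 135--244.

\bibitem[Lyn14]{Lyn} R.~Lynn, \emph{A degree formula for equivariant cohomology}, Trans. Amer. Math. Soc. 366 (2014), 309--330.

\bibitem[MMW26]{MMW} L.~Mantovani, \'A.~K.~Matszangosz and M.~Wendt, \emph{Equivariant real cycle class map and Witt-sheaf cohomology of classifying spaces}, arXiv:2602.20367.

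\bibitem[May20]{May} C.~May, \emph{A structure theorem for $RO(C_2)$-graded Bredon cohomology}, Algebr. Geom. Topol. 20 (2020), 1691--1728.

\bibitem[Pal60]{Pal} R.~S.~Palais, \emph{The classification of $G$-spaces}, Mem. Amer. Math. Soc. 36 (1960).

\bibitem[Par22]{Par} J.~Pardon, \emph{Enough vector bundles on orbispaces}, Compos. Math. 158 (2022), 2046--2081; arXiv:1906.05816.

\bibitem[Qui71]{Qui} D.~Quillen, \emph{The spectrum of an equivariant cohomology ring: I}, Ann. of Math. 94 (1971), 549--572.

\bibitem[RY00]{RY} Z.~Reichstein and B.~Youssin, \emph{Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties}, Canad. J. Math. 52 (2000), 1018--1056.

\bibitem[S\l o01]{Slo} J.~S\l omi\'nska, \emph{Homotopy decompositions of orbit spaces and the Webb conjecture}, Fund. Math. 169 (2001), 105--137.

\bibitem[Sym10]{Sym} P.~Symonds, \emph{On the Castelnuovo--Mumford regularity of the cohomology ring of a group}, J. Amer. Math. Soc. 23 (2010), 1159--1173.

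\bibitem[Tem12]{Tem} M.~Temkin, \emph{Functorial desingularization of quasi-excellent schemes in characteristic zero: the nonembedded case}, Duke Math. J. 161 (2012), 2207--2254.

\bibitem[Web91]{Web} P.~J.~Webb, \emph{A split exact sequence of Mackey functors}, Comment. Math. Helv. 66 (1991), 34--69.

\end{thebibliography}

\end{document}
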